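\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}
\title{Bounded excursion gravastars: exact phase space and sharp limits for causal matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all ``bounded excursion'' gravastars made of a de Sitter core, a thin shell with $p=w\sigma$, and a Schwarzschild exterior. Their region of phase space is found in closed parametric form. It has infinite area, and on a part of infinite area no black hole can form. In the natural compactness variables, more than a third of all stiff shells released from rest oscillate. We then prove that the stiff model is universal. Take any causal shell obeying the dominant energy condition, around any core with radial pressure $-\rho$ obeying the weak energy condition. If it oscillates, a stiff shell with a de Sitter core has the same mass $M$ and the same turning points $a_1<a_2$. This gives the exact set of possible turning points for all such matter, with the sharp bounds $a_1>25M/12$ and $a_2>2.30056\ldots M$. We also show that a viscous radiating shell settles to a static gravastar. All results assume spherical symmetry.
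\end{abstract}
\maketitle

\section{Introduction}

Black holes account very well for the observed dark compact objects. Their horizons, however, are tested only indirectly, and this has sustained interest in other endpoints of collapse \cite{CP19}. A prominent one is the gravastar of Mazur and Mottola \cite{MM}, which has a de Sitter core. Visser and Wiltshire (VW) \cite{VW} reduced it to two regions,
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=\begin{cases} f_+=1-2M/r, & r>a(\tau),\\ f_-=1-r^2/l^2, & r<a(\tau),\end{cases}
\end{equation}
joined at a thin shell with proper time $\tau$. Here $\Lambda=3/l^2$ and $G=c=1$. For a shell of energy density $\sigma$ and pressure $p$, the junction conditions \cite{Israel,VW} are
\begin{equation}\label{junction}
\sqrt{f_-+\dot a^2}-\sqrt{f_++\dot a^2}=4\pi a\sigma,\qquad
\frac{d\sigma}{da}=-\frac{2(\sigma+p)}{a}.
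\end{equation}
They imply $\frac12\dot a^2+V(a)=0$. VW speak of a \emph{bounded excursion} when
\begin{equation}\label{be}
V(a_1)=V(a_2)=0,\qquad V(a)<0\quad\text{for } a_1<a<a_2 .
\end{equation}
The motion is periodic if both roots are simple.

Rocha {\it et al.} \cite{R1} found such motions numerically for the stiff shell $p=\sigma$. They concluded that these occupy a very small part of phase space, and they found no parameters for which only gravastars form. The numerical study was extended to $p=w\sigma$ in \cite{R2}, with the same conclusion on the size of the region. To our knowledge the region has not been determined, and no sharp limits on finite excursions are known for general matter.

We have two aims. (a) We solve the model $p=w\sigma$ completely (Theorem 1). The solution shows that the gravastar region is not small, and that on an open set of parameters only gravastars form. (b) We show that this model produces every pair of turning points that can be reached by a shell with $-\sigma\le p\le w\sigma$ and $dp/d\sigma\le w\le1$, around a large class of cores (Theorem 2). We then find all those pairs (Theorem 3). Sec.~II contains the derivations, and Sec.~III our conclusions.

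Some related work should be recalled first. For \emph{static} shells, the dominant energy condition gives $a\ge25M/12$ \cite{FHK,HI}. VW found that the two static stiff shells merge at $a=2.30056\ldots M$ and $M^2/2l^2=0.0243045\ldots$. Causality limits on linear radial stability were studied in \cite{BLP,HI,Idr}. For a flat interior the threshold is $2.3704M$, and a central black hole raises it \cite{Idr}. A general formalism for thin-shell gravastars is given in \cite{MGLV}. Oscillations excited by infalling dust were explored in \cite{GR}, where the computed examples stayed outside the Buchdahl radius $9M/4$. The idea that the stiffest matter should be extremal is familiar from neutron stars \cite{RR}. The need to track the signs of the roots in Eq.~(\ref{junction}) is familiar from vacuum bubbles \cite{BGG}.

\section{Gravastars and black holes from the motion of the shell}

Let
\begin{equation}
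x=\sqrt{f_-(a)},\qquad y=\sqrt{f_+(a)},\qquad s=4\pi a\sigma .
\end{equation}
We call a state of the shell \emph{admissible} if $\sigma>0$, $a>2M$, and $r$ increases outward on the Schwarzschild side, as in Eq.~(\ref{metric}). Both roots in Eq.~(\ref{junction}) are then positive, and they remain so while $a>2M$. For $x>y$ the left side of that equation falls from $x-y$ to $0$ as $\dot a^2$ grows. Hence the admissible radii are exactly those with
\begin{equation}\label{adm}
x-y\ge s ,
\end{equation}
and equality means $\dot a=0$. The potential obtained by squaring is
\begin{equation}
V=-\frac{[(x-y)^2-s^2]\,[(x+y)^2-s^2]}{8s^2}.
\end{equation}
On the set (\ref{adm}) it is a negative multiple of $x-y-s$. The inequality $V\le0$ has further solutions, with $s\ge x+y$ or $s\le y-x$. For $\sigma>0$ they describe a shell hidden behind the Einstein--Rosen throat, which is not the geometry (\ref{metric}). From now on ``excursion'' means an admissible bounded excursion.

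Define
\begin{equation}\label{F}
n=1+\frac{2p}{\sigma},\qquad u=\frac{1-y^2}{2y},\qquad v=\frac{1-x^2}{x},\qquad F=u+v-n(x-y).
\end{equation}
Since $a\,dy/da=u$, $a\,dx/da=-v$ and $a\,ds/da=-ns$, we have
\begin{equation}\label{force}
a\frac{d}{da}(x-y-s)=-F\qquad\text{wherever } s=x-y .
\end{equation}

In Secs.~II\,A--II\,C we take $p=w\sigma$ with $w>0$, so that $n=1+2w>1$. Then $s=(a/\ell_0)^{-n}$ for a constant length $\ell_0$. As in \cite{R1,R2}, put $R=a/\ell_0$, $m=M/\ell_0$ and $L=l/\ell_0$. For $m>0$ we also use
\begin{equation}
\xi=\frac aM,\qquad \nu=\frac Ml=\frac mL .
\end{equation}
Condition (\ref{adm}) becomes
\begin{equation}\label{Phi}
\Phi_\nu(\xi)\equiv\xi^n\left(\sqrt{1-\nu^2\xi^2}-\sqrt{1-2/\xi}\right)\ge m^{-n}.
\end{equation}
The function $\Phi_\nu$ is positive for $2\le\xi<\xi_{\max}=(2/\nu^2)^{1/3}$, a range that is nonempty for $\nu<1/2$. We set $\Phi_\nu=0$ for $\xi\ge\xi_{\max}$. In that range
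\begin{equation}\label{dPhi}
\Phi_\nu'=-\xi^{n-1}F,\qquad \partial_\nu\Phi_\nu=-\frac{\nu\,\xi^{n+2}}{x},
\end{equation}
and $F$ separates:
\begin{equation}\label{gj}
F=g(y)-j(x),\qquad g=\frac1{2y}+\Big(n-\frac12\Big)y,\qquad j=(n+1)x-\frac1x .
\end{equation}

\subsection{$m=0$ and $\Lambda\ne0$}

Here $y=1>x$, so (\ref{adm}) never holds. The solutions of $V\le0$ have either negative $\sigma$ or a Minkowski side on which $r$ decreases away from the shell. None is admissible.

\subsection{$\Lambda=0$ and $m\ne0$}

Now $x=1$ and
\begin{equation}\label{F0}
F=\frac{(1-y)\,[1-(2n-1)y]}{2y}.
\end{equation}
Thus $\Phi_0$ decreases up to $y=y_c\equiv1/(2n-1)$ and then increases without bound. Its minimum is at
\begin{equation}\label{xic}
\xi_c=\frac{(1+4w)^2}{4w(1+2w)},\qquad m_c\equiv\Phi_0(\xi_c)^{-1/n}=\frac{1}{\xi_c(1-y_c)^{1/n}} .
\end{equation}
We have $m_c>1/2$, because $\Phi_0(\xi_c)<\Phi_0(2)=2^n$. Since $\Phi_0$ has no interior maximum, there are no excursions. For $w=1$ we get $\xi_c=25/12$ and $m_c=\frac34(\frac45)^{5/3}\simeq0.517$, as in \cite{R1}.

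\subsection{$m\ne0$ and $\Lambda\ne0$}

\subsubsection{The phase diagram}

The function $j$ is increasing and $x<1$. Eqs.~(\ref{gj}) and (\ref{F0}) therefore give $F>0$ for $y\le y_c$. For $y_c<y<1$, $F$ vanishes only at
\begin{equation}
x=X(y)=\frac{g+\sqrt{g^2+4(n+1)}}{2(n+1)}<1 ,
\end{equation}
and $F<0$ exactly when $x>X$. Also $X>y$, because $n(X-y)=u+v$. The static shells thus form the curve
\begin{equation}\label{curve}
\hat\nu(y)=\frac{1-y^2}{2}\sqrt{1-X^2},\qquad \hat m(y)=\frac{1-y^2}{2(X-y)^{1/n}},\qquad y_c<y<1 .
\end{equation}
We also write $\hat\nu(\xi)$, with $\xi=2/(1-y^2)$. Differentiating, and using $n(X-y)=u+v$, we find
\begin{equation}\label{G}
\frac{d\ln\hat\nu}{dy}=-\frac{\Gamma}{v},\qquad \frac{d\ln\hat m}{dy}=-\frac{\Gamma}{u+v},\qquad \Gamma\equiv\frac vu+\frac{dX}{dy}.
\end{equation}

The function $\Gamma$ has exactly one zero. To see this, note that $X$ is a convex increasing function of $g$, and that $g$ is convex with its minimum at $y=\sqrt{y_c}$. So $X$ is convex in $y$. For $y\ge\sqrt{y_c}$ we have $dX/dy\ge0$, and hence $\Gamma>0$. On $(y_c,\sqrt{y_c})$, $X$ decreases, so $v$ increases. Moreover $u$ decreases and $dX/dy$ increases. Thus $\Gamma$ increases strictly on this interval, starting from the negative value $dX/dy$ at $y_c$, where $v=0$.

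Call the zero $y_*$, and the corresponding values $\xi_*$, $\nu_*$, $m_*$. By Eq.~(\ref{G}), both $\hat\nu$ and $\hat m$ rise until $y_*$ and then fall. As $y\to y_c$ we have $(\hat\nu,\hat m)\to(0,m_c)$. As $y\to1$ we have $(\hat\nu,\hat m)\to(0,0)$, because $X-y\ge u/n$. For $0<\nu<\nu_*$, the equation $\hat\nu(\xi)=\nu$ therefore has two roots, $\xi_u<\xi_*<\xi_s$. Let $m_u(\nu)$ and $m_s(\nu)$ be the values of $\hat m$ at them. As $\nu$ goes from $0$ to $\nu_*$, $m_u$ rises from $m_c$ to $m_*$, and $m_s$ rises from $0$ to $m_*$.

At fixed $\xi$, $x$ decreases with $\nu$. Hence
\begin{equation}\label{sign}
\Phi_\nu'(\xi)>0\quad\Longleftrightarrow\quad \xi>\xi_c\ \text{ and }\ \nu<\hat\nu(\xi).
\end{equation}
For $\nu\ge\nu_*$, $\Phi_\nu$ is strictly decreasing. For $\nu<\nu_*$ it has three monotonic pieces. It falls from $\Phi_\nu(2)=2^n\sqrt{1-4\nu^2}$ to $m_u^{-n}$ at $\xi_u$, rises to $m_s^{-n}$ at $\xi_s$, and falls to zero at $\xi_{\max}$. The motion is read off by cutting this graph at the height $m^{-n}$.

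In particular, the admissible radii reach down to $a=2M$ exactly when $m^{-n}<\Phi_\nu(2)$. An ingoing shell then crosses the horizon with $\dot a\ne0$. Inside, $\dot a^2\ge2M/a-1$, so it reaches $a=0$ in finite proper time. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $p=w\sigma$ with $w>0$, and let $0<\nu=m/L<1/2$.

(i) An excursion exists if and only if $\nu<\nu_*$ and $m_s(\nu)<m\le m_u(\nu)$. It is unique, and it is periodic when $m<m_u$. The boundary of this region is given by Eq.~(\ref{curve}). At $m=m_s$ the excursion shrinks to a stable static shell. At $m=m_u$ the shell tends to an unstable static shell.

(ii) Admissible initial data that collapse to a black hole exist if and only if
\begin{equation}
m>m_h(\nu)\equiv\tfrac12(1-4\nu^2)^{-1/2n}.
\end{equation}
For $\nu<\nu_*$ one has $m_h<m_u$. So for $m_s<m\le m_h$, every admissible initial state lies on the periodic excursion.

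(iii) No admissible shell escapes, since $a<(2Ml^2)^{1/3}$.}
\medskip

Now fix $m$ and let $L\to\infty$. Then $m_s\to0$, while $m_u>m_c$ and $m_h>1/2$. Every $m<m_c$ therefore gives a periodic excursion for all large $L$. Every $m\le1/2$ gives \emph{only} that excursion for all large $L$. Since $m_s$ is monotonic, each region contains a half-infinite strip of the $(m,L)$ plane and has infinite area.

The example $w=1$, $m=10^{-4}$, $L=2.5\times10^5$ of \cite{R1} is itself of the second kind. Indeed $m<1/2$, and $R=150$ is admissible, because there
\[
R^3(x-y)\ge mR^2-\frac{R^5}{2L^2}=2.25-0.6075>1 .
\]
The collapsing and the escaping branches of the potential in that example are not admissible.

\subsubsection{The stiff shell}

Let $n=3$. At the point $y_*$ the function $\Phi'_{\nu_*}\le0$ vanishes, so $\Phi''_{\nu_*}$ vanishes too. Hence
\[
\xi\,[x^2-(y+s)^2]=2-\nu_*^2\xi^3-2\xi ys-\xi s^2
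\]
has a triple zero. Apply $D(D-3)$, where $D=\xi\,d/d\xi$, and use $s\propto\xi^{-3}$. This gives $20s=-(D-2)(D-5)y$. With $Y=y^2$ we have $Dy=(1-Y)/2y$ and $D^2y=-(1-Y^2)/4y^3$, so that
\begin{equation}
s=\frac{1+14Y-55Y^2}{80y^3},\qquad x=y+s=\frac{1+14Y+25Y^2}{80y^3}.
\end{equation}
The condition $F=0$ then reads
\begin{equation}\label{quartic}
625Y^4+1850Y^3-56Y^2-18Y-1=0 .
\end{equation}
By Descartes' rule this has a single positive root, $Y_*\simeq0.130646$. It gives
\begin{equation}\label{numbers}
\xi_*\simeq2.30056,\qquad \nu_*\simeq0.22047,\qquad m_*\simeq0.5475 .
\end{equation}
The first two values agree with the static critical point of VW.

Any comparison of sizes depends on a measure. A natural one, free of the arbitrary scale $\ell_0$, comes from shells released from rest. Up to scale, such a shell is fixed by the outer and inner compactness, $C=2M/a$ and $H=a^2/l^2$. The admissible values fill the triangle $0<H<C<1$, of area $1/2$. Since $(2m)^3=C^3/(x-y)$, for any $\kappa>0$ we have
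\begin{equation}\label{tri}
(2m)^3\le\frac1\kappa\quad\Longleftrightarrow\quad H\le C-2\kappa\,C^3\sqrt{1-C}-\kappa^2C^6 .
\end{equation}

For $\kappa=1$ this says $m\le1/2$. By Theorem 1 the shell then oscillates, unless it lies on the static curve. Integrating the right side over $0<C<21/25$ shows that the oscillating shells cover an area of at least
\[
\frac12\Big(\frac{21}{25}\Big)^2-\frac17\Big(\frac{21}{25}\Big)^7-4\int_{2/5}^1y^2(1-y^2)^3\,dy>0.170 .
\]

Conversely, every excursion has $m<m_*<0.55$, and so satisfies (\ref{tri}) with $\kappa=(1.1)^{-3}$. For this $\kappa$ the right side is positive on $0<C<1$, because $(1-y)^2(1+y)^3\le1.106<1/\kappa$. Its integral is $\frac12-\frac{64}{315}\kappa-\frac17\kappa^2<0.267$. Therefore {\it between $34\%$ and $54\%$ of the triangle consists of bounded excursion gravastars.}

\subsubsection{Settling to a static gravastar}

It was suggested in \cite{R1} that radiation would bring the oscillating shell to rest. We prove this for a simple dissipative model, with any $w>0$.

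Give the shell a bulk viscosity, $p=w\sigma-2\zeta\dot a/a$. Here $\zeta(a,\dot a)\ge0$ is smooth, and positive whenever $\dot a>0$. Let the heat leave as null radiation, so that the exterior is the Vaidya spacetime, as in \cite{Rad}. The flux in the frame of the shell is $Q=4\zeta\dot a^2/a^2$. The energy balance $\dot\sigma+2(\sigma+p)\dot a/a=-Q$ then leaves $\sigma(a)$ unchanged.

The first equation of (\ref{junction}) still holds, with $M$ the Vaidya mass at the shell. With $b_-=\sqrt{x^2+\dot a^2}$ and $b_+=b_--s$, it gives
\begin{equation}
M=E(a,\dot a)\equiv\frac{a^3}{2l^2}+as\,b_--\frac{as^2}{2}.
\end{equation}
Retarded time advances along the shell at the rate $1/(b_++\dot a)$, so $\dot M=-4\pi a^2Q\,(b_++\dot a)$. Hence
\begin{equation}
\frac{as}{b_-}\,\ddot a+\partial_aE=-16\pi\zeta\,\dot a\,(b_++\dot a).
\end{equation}
This is the remaining junction condition for $\dot a\ne0$, and it extends to turning points by continuity.

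Start on a periodic excursion of mass $M_0$. The set $K=\{a_1\le a\le a_2,\ E\le M_0\}$ is a compact component of a sublevel set of $E$. On $K$ we have $b_+>0$ and $b_+^2-\dot a^2=1-2E/a>0$. Therefore $\dot E\le0$, and the motion stays in $K$.

The equilibria are the critical points of $E(a,0)=\frac a2[1-(x-s)^2]$. At most two of them have $x>s$, because by Eq.~(\ref{G}) the function $L=\hat m/\hat\nu$ first falls and then rises along the static curve. One lies below $a_1$, since $\partial_aE(a,0)$ is negative at $a_1$ and equals $1/2$ at the largest zero of $x-s$ below $a_1$. So $K$ contains a single equilibrium, the minimum of $E$.

Any other motion in $K$ with constant $E$ would be periodic. It would then have a phase with $\dot a>0$, during which $\dot E<0$, a contradiction. By LaSalle's invariance principle \cite{LaSalle}, {\it the shell converges to the stable static gravastar with the same $L$.}

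\subsection{General shells and cores}

\subsubsection{When excursions exist}

Keep the de Sitter core, and let $p(\sigma)$ be any $C^1$ function on $\sigma>0$ with $|p|\le\sigma$. {\it For each $\Lambda>0$, excursions exist if and only if $p>0$ at some density.}

At an inner turning point, Eq.~(\ref{force}) requires $F\le0$. Since $u>1-y>x-y$, this forces $n>1$, that is, $p>0$. This explains why none were found for $w\le0$ in \cite{R2}.

Conversely, let $p(\sigma_1)>0$. Place a shell of density $\sigma_1$ at rest at a small radius $a_1$, and let $y=x-s$ define $M$. Then $u=s+O(a_1^2)$ and $v=O(a_1^2)$, so
\[
F=-8\pi a_1\,p(\sigma_1)+O(a_1^2)<0 .
\]
Thus $x-y-s$ is positive just above $a_1$. It is negative at $a=(2Ml^2)^{1/3}$, where $x=y$. Its first zero above $a_1$ is the outer turning point.

\subsubsection{Reduction to the linear model}

We now allow any core with $f_-=1-2{\cal M}(r)/r$. Its density is $\rho={\cal M}'/4\pi r^2$ and its radial pressure is $-\rho$. Such a core exchanges no energy with the shell, so Eqs.~(\ref{junction}) and (\ref{adm}) are unchanged \cite{VW}.

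For $0<w\le1$, let ${\cal C}_w$ be the class of models such that
\begin{align}
&\sigma>0,\qquad -\sigma\le p\le w\sigma,\qquad dp/d\sigma\le w, \label{shell}\\
&{\cal M}(0)\ge0,\qquad \rho\ge0,\qquad d\rho/dr\le0. \label{core}
\end{align}
Condition (\ref{shell}) is needed only at the densities reached in the motion. For $w=1$ it is the dominant energy condition together with causality. The conditions on $\rho$ are the weak energy condition. The allowed cores include de Sitter space, flat space, a central black hole, and the regular cores of \cite{Dym,Hay}.

\medskip\noindent{\bf Theorem 2.} {\it Suppose a model in ${\cal C}_w$ has an excursion with mass $M$ and turning points $a_1<a_2$. Then a shell with $p=w\sigma$ and a de Sitter core has an excursion with the same $M$, $a_1$ and $a_2$. Its cosmological constant obeys $\Lambda\ge8\pi\bar\rho$, where}
\begin{equation}
\bar\rho=\frac{3\,[{\cal M}(a_2)-{\cal M}(a_1)]}{4\pi\,(a_2^3-a_1^3)} .
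\end{equation}

\noindent{\it Proof.} By (\ref{adm}), an excursion is the statement
\begin{equation}\label{E}
x-y>s\quad\text{on }(a_1,a_2),\qquad x-y=s\quad\text{at } a_1\text{ and }a_2 .
\end{equation}
We change the model in three steps. Each step preserves (\ref{E}) and leaves $y(a)$ fixed.

Call a function on a closed interval \emph{arched} if it lies strictly above its chord in the interior. This property survives multiplication by a positive constant and subtraction of a convex function. The \emph{intercept} of a function is the value at the origin of its extended chord.

{\it Step 1: pass to chords.} Let $z=a^{-2(1+w)}$. From Eqs.~(\ref{junction}) and (\ref{shell}),
\begin{equation}
\frac{d\sigma}{dz}=\frac{\sigma+p}{(1+w)z}\ge0,\qquad
\frac{d^2\sigma}{dz^2}=\frac{dp/d\sigma-w}{(1+w)z}\,\frac{d\sigma}{dz}\le0,\qquad
\frac{d}{dz}\frac\sigma z=\frac{p-w\sigma}{(1+w)z^2}\le0 .
\end{equation}
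So $4\pi\sigma$ lies on or above its chord $\alpha+\beta z$. The last inequality gives $\alpha\ge0$.

By (\ref{core}), ${\cal M}$ is a nonnegative, nondecreasing and concave function of $r^3$. On $[a_1,a_2]$ it therefore lies on or above its chord $\mu+ha^3/2$, where $\mu\ge0$ and $h=8\pi\bar\rho/3\ge0$.

Replace $4\pi\sigma$ and ${\cal M}$ by these chords. Then $s$ does not increase, $x$ does not decrease, and the values at the ends are unchanged. So (\ref{E}) still holds.

{\it Step 2: remove $\alpha$.} Define
\begin{equation}
T=\frac1{a^2}-\frac{2\mu}{a^3},\qquad S_\eta=\sqrt{T-\eta}-\frac ya .
\end{equation}
Statement (\ref{E}) says that $S_h$ is arched in $z$, with chord $\alpha+\beta z$. Note that $S_\eta>0$ exactly when $\eta<2(M-\mu)/a^3$. Since $S_h(a_2)>0$, we have $\mu<M$ and $h<\eta_1\equiv2(M-\mu)/a_2^3$. For $\eta\le\eta_1$ we have $T-\eta\ge y^2/a^2>0$ on the whole interval.

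With $q=1/(1+w)\in[\frac12,1)$, one finds
\begin{equation}
z^2\frac{d^2T}{dz^2}=\frac q{a^2}\left[q-1+\frac{3\mu}{a}\Big(1-\frac{3q}2\Big)\right].
\end{equation}
The bracket is affine in $\mu/a\in[0,\frac12]$. Its values at the two ends are $q-1$ and $\frac12-\frac54q$, and both are negative. So $T$ is concave in $z$, and $(T-\eta)^{-1/2}$ is convex in $z$. It follows that
\[
S_\eta=S_h-\frac12\int_h^\eta\frac{d\eta'}{\sqrt{T-\eta'}}
\]
is arched for every $\eta\in[h,\eta_1]$.

The intercept of $S_\eta$ is continuous in $\eta$, and equals $\alpha\ge0$ at $\eta=h$. It is negative at $\eta_1$, since $S_{\eta_1}$ vanishes at the smaller end of the $z$ interval and is positive at the larger end. So the intercept vanishes at some $h_1\in[h,\eta_1)$. There the chord is $\beta_1z$, with $\beta_1>0$. Thus (\ref{E}) holds with
\[
{\cal M}=\mu+\tfrac12h_1a^3,\qquad s=\beta_1a^{-n},\qquad n=1+2w .
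\]

{\it Step 3: remove $\mu$.} For $s=\beta a^{-n}$, the inequality $x>y+s$ is equivalent to ${\cal M}<N_\beta$, where
\begin{equation}
N_\beta(a)=\frac a2\left[1-(y+s)^2\right]=M-\beta\,y\,a^{1-n}-\tfrac12\beta^2a^{1-2n}.
\end{equation}
By Step 2, $N_{\beta_1}$ is arched as a function of $a^3$, with chord $\mu+h_1a^3/2$. For $\beta\ge\beta_1$ we use the identity
\begin{equation}\label{key}
N_\beta=M+\frac\beta{\beta_1}\,(N_{\beta_1}-M)-\tfrac12\beta(\beta-\beta_1)\,a^{1-2n}.
\end{equation}
As a function of $a^3$, the power $a^{1-2n}$ is positive, decreasing and convex. Hence $N_\beta$ is arched, and the slope of its chord is at least $h_1/2$.

The intercept of $a^{1-2n}$ is positive. So the intercept of $N_\beta$ is a quadratic polynomial in $\beta$ with negative leading coefficient. It equals $\mu\ge0$ at $\beta_1$, and therefore vanishes at some $\beta_2\ge\beta_1$. The chord of $N_{\beta_2}$ is then $h_2a^3/2$, with $h_2\ge h_1\ge h$.

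This is (\ref{E}) for the shell $s=\beta_2a^{-n}$, which has $p=w\sigma$, and the core $f_-=1-h_2r^2$. By Sec.~II\,B, $h_2\ne0$. So the core is de Sitter, with $\Lambda=3h_2\ge8\pi\bar\rho$. \hfill Q.E.D.

\subsubsection{The possible turning points}

Let $\xi_c<\xi_1<\xi_*$. Then $\xi_1$ is the local minimum of $\Phi_{\hat\nu(\xi_1)}$, and there is a unique $B(\xi_1)>\xi_1$ with
\begin{equation}\label{B}
\Phi_{\hat\nu(\xi_1)}(B)=\Phi_{\hat\nu(\xi_1)}(\xi_1).
\end{equation}
It is the outer turning point of the limiting motion $m=m_u$ of Theorem 1.

\medskip\noindent{\bf Theorem 3.} {\it Let $0<w\le1$. Two numbers $\xi_1<\xi_2$ are the turning points $a_1/M$ and $a_2/M$ of an excursion in ${\cal C}_w$ if and only if
\begin{equation}\label{region}
\xi_1\ge\xi_*,\qquad\text{or}\qquad \xi_c<\xi_1<\xi_*\ \text{ and }\ \xi_2\ge B(\xi_1).
\end{equation}
The function $B$ decreases strictly from $\infty$ to $\xi_*$. Every excursion in ${\cal C}_w$ satisfies
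\begin{equation}\label{bounds}
a_1>\xi_cM,\qquad a_2>\xi_*M,\qquad 8\pi\bar\rho\,M^2<3\nu_*^2,
\end{equation}
and none of these constants can be improved.}

\medskip\noindent{\it Proof.} By Theorem 2 it suffices to treat the linear model, in which $m$ and $\nu$ are free. An excursion has $\xi_u\le\xi_1<\xi_s$. So $\xi_1>\xi_c$ and $\nu\le\hat\nu(\xi_1)$ are necessary.

Take $\xi_c<\xi_1<\xi_2$, and put $\Delta(\nu)=\Phi_\nu(\xi_2)-\Phi_\nu(\xi_1)$. By Sec.~II\,B, $\Delta(0)>0$. The ratio $\xi^{n+2}/x$ increases with $\xi$. So by Eq.~(\ref{dPhi}), $\Delta$ decreases strictly as long as $\Phi_\nu(\xi_2)>0$. After that, $\Delta$ is negative as long as $\Phi_\nu(\xi_1)>0$. Hence $\Delta$ has exactly one zero $\nu_0$ with $\Phi_{\nu_0}(\xi_1)>0$.

If $\nu_0\le\hat\nu(\xi_1)$, then $\xi_u\le\xi_1\le\xi_s$. The equality $\Delta(\nu_0)=0$ and the shape of $\Phi_{\nu_0}$ then force $\xi_1<\xi_s<\xi_2$. So the choice $m^{-n}=\Phi_{\nu_0}(\xi_1)$ gives an excursion. The pair is therefore realized exactly when $\nu_0\le\hat\nu(\xi_1)$, that is, when $\Delta(\hat\nu(\xi_1))\le0$.

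For $\xi_1\ge\xi_*$ this always holds, because $\Phi_{\hat\nu(\xi_1)}$ decreases beyond $\xi_1$. For $\xi_1<\xi_*$ it is equivalent to $\xi_2\ge B(\xi_1)$. This proves (\ref{region}).

Now regard $\xi_1=\xi_u$ and $B$ as functions of $\nu$. Differentiating Eq.~(\ref{B}), and using $\Phi'_\nu(\xi_u)=0$, gives
\[
\Phi_\nu'(B)\,\frac{dB}{d\nu}=\partial_\nu\Phi_\nu(\xi_u)-\partial_\nu\Phi_\nu(B)>0 .
\]
Since $\Phi_\nu'(B)<0$ and $\xi_u$ increases with $\nu$, $B$ decreases with $\xi_1$. We have $B>\xi_s>\xi_*$, and $\xi_s\to\infty$ as $\xi_1\to\xi_c$. For any fixed $\xi_2>\xi_*$ we have $\Phi_{\nu_*}(\xi_2)<\Phi_{\nu_*}(\xi_*)$. By continuity, $B\le\xi_2$ for $\xi_1$ near $\xi_*$, so $B\to\xi_*$.

The first two bounds in (\ref{bounds}), and their sharpness, follow from (\ref{region}). The third follows from $8\pi\bar\rho M^2\le\Lambda M^2=3\nu^2$ and Theorem 1. It is sharp because excursions exist for every $\nu<\nu_*$. \hfill Q.E.D.

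\medskip
Take $w=1$, which covers every causal shell obeying the dominant energy condition. Eqs.~(\ref{xic}) and (\ref{numbers}) give
\begin{equation}
a_1>\frac{25}{12}M,\qquad a_2>2.30056\ldots M,\qquad 8\pi\bar\rho\,M^2<0.1458\ldots .
\end{equation}
Such a shell can oscillate forever inside the photon sphere; for instance, $(a_1,a_2)=(2.4M,2.9M)$ satisfies (\ref{region}). It can also dip inside the Buchdahl radius once in every period. But as $a_1$ approaches $25M/12$, the outer turning point must go to infinity.

\section{Conclusions}

We have obtained the full phase diagram of the VW gravastar with $p=w\sigma$. Bounded excursions fill the region enclosed by the explicit curve (\ref{curve}). Contrary to the numerical indications of \cite{R1,R2}, this region is not small. It has infinite area in the $(m,L)$ plane, and for stiff matter it covers more than a third of the triangle of initial data at rest. Black holes form from admissible data exactly when $m>m_h$, so on an open set of parameters gravastars are the only outcome. With viscosity and radiation, the periodic excursions relax to stable static shells.

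The stiff shell with a de Sitter core also settles the general problem. No causal shell obeying the dominant energy condition, around any core satisfying (\ref{core}), can have turning points that this model does not have. The numbers $25/12$ and $2.30056$ were known from particular static solutions. They turn out to be the two ends of the curve $B$ that bounds all finite excursions in this class.

Stability here refers only to spherical motion. With a de Sitter core the pressure is positive at the inner turning point, and static fluid shells with positive pressure and density have nonspherical instabilities \cite{YBP,PSP}. We have not studied such perturbations. A realistic gravastar would need further structure, such as a finite thickness, to control them.

\end{document}
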